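\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dee}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bndry}{\text{b}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\levi}{\mathcal L}
\newcommand{\wet}{\Omega^{\mathrm{loc}}_{M,\delta}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{section}

\begin{document}
\title[Fefferman's measure on Lipschitz domains]
{Floating bodies and Fefferman's measure\\ on Lipschitz domains}
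\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrett's floating body formula for Fefferman's measure is extended from
strictly pseudoconvex $C^3$ domains to a class of Lipschitz domains
containing all $C^1$ domains, all convex domains, and those with a
plurisubharmonic defining function. The bound on the cutting functions is
allowed to grow, and examples show that this is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Fefferman's measure [Fef, p.~259] on a strictly pseudoconvex hypersurface
$Z\subset\C^n$, $n\ge2$, has a simple euclidean description. Write points as
$(z,w)\in\C^{n-1}\times\C$ with $w=u+iv$. Suppose that unitary coordinates
centered at $p$ present $Z$ as $v=Q(z)+o(|z|^2+|u|)$, where $Q$ is a real
quadratic form with $(Q_{z_j\bar z_k})>0$. Then $\sigma_Z=\ff\,dS$, where
$dS$ is surface area and
\begin{equation}\label{E:dens}
\ff(p)=\left(4^{n-1}\det(Q_{z_j\bar z_k})\right)^{1/(n+1)}.
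\end{equation}

The real counterpart of $\sigma_Z$ is affine surface area. Blaschke [Bla] and
Leichtwei{\ss} [Lei] recovered it, for smooth strictly convex bodies, from the
volume of the union of all caps of volume $\delta$. Sch\"utt and Werner
[ScWe] did so for every convex body.

Barrett [Bar] obtained a complex version for strictly pseudoconvex $C^3$
domains, using caps $\{|h|\le\eta\}$ with $h$ holomorphic. He asked
[Bar, \S4] what happens on weakly pseudoconvex and on non-smooth domains, and
whether the limit remains independent of the bound $M$ imposed on $h$. He
singled out Lipschitz domains with strictly plurisubharmonic defining
functions. Gupta later described $\sigma_Z$ on strictly pseudoconvex
boundaries by polyhedral approximation (in $\C^2$) [Gu1] and by sublevel sets
of the Bergman kernel [Gu2]. She also compared those sets with real floating
bodies on convex tubes [Gu3]. We know of no extension of Barrett's formula
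beyond the strictly pseudoconvex case. This paper gives one.

Throughout, $\Omega\subset\C^n$ is a bounded Lipschitz domain. Near each
boundary point it is given in suitable unitary coordinates by
\begin{equation}\label{E:graph}
v>\psi(z,u),\qquad \psi\text{ Lipschitz on }\C^{n-1}\times\R .
\end{equation}

Suppose that $\bndry\Omega$ has a tangent hyperplane at $p$. Take unitary
coordinates centered at $p$ with inner normal $\dee/\dee v$, and put
$\Omega^t=\{(z,w):(tz,t^2w)\in\Omega\}$. We call $p$ \emph{regular} if there
is a real quadratic form $Q$ such that
\begin{itemize}
\item $\Omega^t\to\Omega_Q=\{v>Q(z)\}$ locally in measure as $t\searrow0$;
\item every limit of points $y_j\in\Omega^{t_j}$ with $t_j\searrow0$ lies in
$\bar{\Omega_Q}$.
\end{itemize}
Define $\ff$ by \eqref{E:dens} at regular points where $(Q_{z_j\bar z_k})>0$,
let $\ff=0$ elsewhere, and put $\sigma_{\bndry\Omega}=\ff\,dS$. Any point at
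which $\psi$ has a second-order Taylor expansion is regular. So for
pseudoconvex $C^{1,1}$ domains, and by Alexandrov's theorem for convex
domains, $\ff$ is given by the classical formula almost everywhere.

Let $B$ be a ball of radius at least $1/M$ centered on $\bndry\Omega$. Let
$P_M(\Omega,B)$ consist of the $h\in C^3(\bar\Omega\cap B)$ such that
\begin{enumerate}
\item $h$ is holomorphic and zero-free on $\Omega\cap B$;
\item the derivatives of $h$ of orders $0$ to $3$ are bounded by $M$;
\item $h$ vanishes at the center of $B$;
\item $|h|+|dh|\ge1/M$.
\end{enumerate}
Taking the union over all such $B$ and $h$, put
\[
\wet=\bigcup\left\{x\in\Omega\cap\tfrac12B:\
\vol\{y\in\Omega\cap B:|h(y)|\le|h(x)|\}<\delta\right\}.
\]
Let $\Omega_{M,\delta}\subset\wet$ be the set obtained by allowing only balls
with $\bar\Omega\subset\frac12B$. Both sets are open and increase with $M$
and $\delta$.

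The set $\Omega_{M,\delta}$ is Barrett's, with one correction. In [Bar]
condition (4) is imposed only on the zero set of $h$. Read literally, that
makes the limit below infinite even for the ball (see \S\ref{S:com}). The
correction does not change the union of the families over $M$.

As in [Bar], let
\[
C_n=\left(\frac{2^{2n-2}\pi^{n-\frac12}\Gamma(\frac n2)}
{(n+1)\Gamma(\frac{n+1}2)\Gamma(n)}\right)^{\frac1{n+1}}.
\]

\begin{Thm}\label{T:main}
Let $\Omega$ be a bounded Lipschitz domain. Suppose that near each boundary
point at least one of the following holds:
\begin{enumerate}
\item[(A)] \eqref{E:graph} can be arranged so that the Lipschitz constant of
$\psi$ in the variable $u$ is less than $1$;
\item[(B)] there is a continuous plurisubharmonic $\rho$ with $\rho\le0$ on
$\Omega$ and $\rho\ge\dist(\cdot,\Omega)$ off $\Omega$.
\end{enumerate}
Then, as elements of $[0,\infty]$,
\begin{equation}\label{E:main}
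\begin{split}
C_n\lim_{M\to\infty}\liminf_{\delta\searrow0}
\frac{\vol(\wet)}{\delta^{1/(n+1)}}
&=C_n\lim_{M\to\infty}\limsup_{\delta\searrow0}
\frac{\vol(\wet)}{\delta^{1/(n+1)}}\\
&=\int_{\bndry\Omega}\sigma_{\bndry\Omega}.
\end{split}
\end{equation}
For an arbitrary bounded Lipschitz domain, \eqref{E:main} holds after $\wet$
is intersected with the collar
$\{\dist(\cdot,\bndry\Omega)<M\delta^{1/(n+1)}\}$.

In both statements $\wet$ may be replaced by $\Omega_{M,\delta}$ if
$\bar\Omega$ has a basis of pseudoconvex neighborhoods, or if $\Omega$ is
pseudoconvex with $C^\infty$ boundary.
\end{Thm}

Every $C^1$ domain satisfies (A). With the globally defined sets
$\Omega_{M,\delta}$, the formula holds for all smooth pseudoconvex domains,
of finite type or not, and for all convex domains. It also holds with these
sets for all Lipschitz domains having a continuous plurisubharmonic defining
function comparable to the signed distance.

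The limit in $M$ cannot be dropped in general.

\begin{Thm}\label{T:M}
If $\Omega$ is strictly pseudoconvex with $C^2$ boundary, then
\[
C_n\lim_{\delta\searrow0}\frac{\vol(\Omega_{M,\delta})}{\delta^{1/(n+1)}}
=\int_{\bndry\Omega}\sigma_{\bndry\Omega}
\qquad\text{for all }M\ge M_0(\Omega).
\]
On the other hand, $\C^2$ contains a pseudoconvex domain with real-analytic
boundary, and a domain with a strictly plurisubharmonic $C^{1,1}$ defining
function, for each of which
\[
C_n\limsup_{\delta\searrow0}\frac{\vol(\wet)}{\delta^{1/(n+1)}}
<\int_{\bndry\Omega}\sigma_{\bndry\Omega}\qquad\text{for every }M.
\]
\end{Thm}

We follow the plan of [ScWe]: compute the thickness of the removed layer
almost everywhere, and justify passing to the limit under the integral. In
the real case these steps rest on Alexandrov's theorem and on an estimate for
balls rolling inside a convex body. Complex substitutes for both are proved
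in \S\ref{S:lip}. Theorem \ref{T:main} is proved in \S\ref{S:main} and
Theorem \ref{T:M} in \S\ref{S:M}. The last section explains the correction
to (4) and says what remains open.

\section{On Fefferman's measure for Lipschitz boundaries}\label{S:lip}

Call $p\in\bndry\Omega$ \emph{supported} if there is a complex hyperplane
through $p$ on which $\dist(y,\C^n\setminus\Omega)=O(|y-p|^2)$.

\begin{Thm}\label{T:alex}
Almost every supported boundary point of a Lipschitz domain is regular.
\end{Thm}

Write $\pr(z,w)=(z,u)$, and let $|X|$ be the outer measure of
$X\subset\C^{n-1}\times\R$. For $y=(z,w)$ and $\gamma\in\C$, write $y+\gamma$
for $(z,w+\gamma)$.

An \emph{element} is a point $p=(z_p,w_p)$ together with a slope
$a_p\in\C^{n-1}$. We use one letter for an element and its base point,
although several elements may share a base point. Put
\[
\ell_p(z,w)=w-w_p-a_p\cdot(z-z_p),\qquad D(q,p)=|\ell_q(p)|+|z_p-z_q|^2,
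\]
where the dot product is bilinear. Then
\begin{equation}\label{E:id}
\ell_q(y)=\ell_q(p)+\ell_p(y)-(a_q-a_p)\cdot(z-z_p).
\end{equation}

\begin{Prop}\label{P:roll}
Let $0\le\kappa<1$, $K\ge1$ and $|\omega|=1$. Let $\cS$ be a set of elements
with $|p|,|a_p|\le K$ and
\begin{equation}\label{E:mono}
\Im\big(\omega\ell_q(p)\big)\ge
-\kappa\left|\Re\big(\omega\ell_q(p)\big)\right|-K|z_p-z_q|^2
\qquad(p,q\in\cS).
\end{equation}
For $\Lambda\ge1$ call $p\in\cS$ \emph{$\Lambda$-good} if
$|a_q-a_p|^2\le\Lambda D(q,p)$ for all $q\in\cS$. Then the remaining elements
project under $\pr$ to a set of measure at most $C(n,\kappa,K)/\Lambda$.
\end{Prop}

\begin{proof}
We may take $\Lambda$ large. We may also take $\cS$ compact, so that the set
to be estimated is $\sigma$-compact. Rotate $w$ to make $\omega=1$. This is
harmless, because $\pr$ will be applied only to boxes whose projections have
the same measure for every such rotation.

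\medskip\noindent\emph{Reduction to $\C^2$.}
Freeze all coordinates of $z$ but one, and call the frozen ones $z''$. On the
resulting plane each $q\in\cS$ induces an element. Its $z$-coordinate is the
free coordinate of $z_q$, and its affine function is
$\ell_q+iK|z''-z_q''|^2$. Let $\cF$ be the set of induced elements, and let
$\cS'\subset\cF$ come from the elements based in the plane.

Then \eqref{E:mono} holds for $p\in\cS'$ and $q\in\cF$, and $D(q,p)$ has grown
by a factor of at most $K+1$. An element which is not $\Lambda$-good violates
the corresponding inequality in one of its $n-1$ planes, with
$\Lambda/((n-1)(K+1))$ in place of $\Lambda$. By Fubini's theorem it suffices
to work in $\C^2$ and to estimate the set of \emph{bad} $p\in\cS'$, those with
$|a_q-a_p|^2>\Lambda D(q,p)$ for some $q\in\cF$.

\medskip\noindent\emph{A covering.}
For bad $p$ let $A_p$ be the supremum of $|a_q-a_p|$ over such $q$. Put
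$r_p=A_p/\Lambda$ and $\eta_p=A_p^2/\Lambda$. Then
\begin{equation}\label{E:slope}
|a_q-a_p|^2\le\Lambda\max(\eta_p,D(q,p))\qquad(q\in\cF),
\end{equation}
and there is $p^*\in\cF$ with $A_p/2\le|a_{p^*}-a_p|\le A_p$ and
$D(p^*,p)\le\eta_p$. Let
\[
\cB_p(R)=\{|z-z_p|\le Rr_p,\ |\ell_p|\le R\eta_p\},
\]
where $R=R(\kappa,K)$ will be fixed below.

Suppose that $\cB_p(R)$ meets $\cB_q(R)$ and $A_q\le2A_p$. Evaluating
\eqref{E:id} at a common point gives $D(q,p)\le C(\eta_p+|a_q-a_p|r_p)$. By
\eqref{E:slope} we get $|a_q-a_p|\le CA_p$, and hence $q\in\cB_p(C)$.

Vitali's selection therefore yields disjoint boxes $\cB_p(R)$ whose
enlargements $\cB_p(C)$ contain all bad points. Since
$|\pr\cB_p(C)|\le C'\eta_p^2/\Lambda$, it remains to prove
\begin{equation}\label{E:pack}
\sum\eta_p^2\le C
\end{equation}
for each finite family of disjoint boxes. We shall bound each $\eta_p^2$ by
the integral over $\cB_p(R)$ of the Levi form of one auxiliary hypersurface.

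\medskip\noindent\emph{The hypersurface.}
Fix $\kappa<\kappa_0<\kappa_1<1$, and choose $K_1$ so that
$\kappa_0X+(K+1)Y\le(\kappa_1^2X^2+K_1^2Y^2)^{1/2}$ for $X,Y\ge0$. Let $q$ run
over the finitely many elements $p$ and $p^*$. With $0<\eps\le\min\eta_p$ and
$\eps'>0$ small, put
\begin{gather*}
G_q=\left(\kappa_1^2(\Re\ell_q)^2+K_1^2|z-z_q|^4+\eps^2\right)^{1/2},
\qquad \rho_q=-\Im\ell_q-G_q,\\
\rho=\eps'\log\sum_q e^{\rho_q/\eps'}=\Psi(z,u)-v .
\end{gather*}
Then $\Psi$ is smooth and $|\Psi_u|\le\kappa_1$. On bounded sets
$\nabla\Psi$ is bounded independently of the family and of $\eps,\eps'$. Let
$\Sigma=\{\rho=0\}$. Define $Z=\dee_z+\alpha\dee_w$ by $Z\rho=0$, and let
$\levi f=\bar Zf_z+\alpha\bar Zf_w$ be the complex Hessian of $f$ evaluated on
$Z$. Put $\lambda=\levi\rho$.

We claim that $\lambda\ge-C$ over a fixed bounded set when $\eps'$ is small.
In the variables $z$ and $t=\Re\ell_q$, the function $G=G_q$ satisfies
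\[
|G_z|\le CG^{1/2},\quad |G_{z\bar z}|\le C,\quad
|G_{zt}|\le CG^{-1/2},\quad |G_{tt}|\le CG^{-1}.
\]
In the coordinates $(z,\ell_q)$ the complex tangent to a level set of
$\rho_q$ is $\dee_z+O(G^{1/2})\dee_{\ell_q}$. The Hessian of $\rho_q$ on this
vector is thus bounded independently of $\eps$. The vector differs from $Z$
by $O(|Z\rho_q|)\dee_w$, so
$\levi\rho_q\ge-C-C_\eps(|Z\rho_q|+|Z\rho_q|^2)$. The claim now follows from
\[
\lambda=\sum_q e^{(\rho_q-\rho)/\eps'}
\left(\levi\rho_q+|Z\rho_q|^2/\eps'\right).
\]

On $\Sigma$ let $dm$ be Lebesgue measure in $(z,u)$, and put
$d\nu=(1+i\Psi_u)\,dm$. There $df\wedge dz\wedge dw$ is a constant multiple of
$\bar Zf\,d\nu$. Hence
\begin{equation}\label{E:stokes}
\int_\Sigma\bar Zf\,d\nu=0
\end{equation}
for $f$ of compact support. Applying $\bar Z$ to $\rho_z+\alpha\rho_w=0$ gives
$\bar Z\alpha=2i\lambda/(1-i\Psi_u)$. Take $f=\chi\alpha$ in
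\eqref{E:stokes}, where $\chi(z,u)\ge0$ is a fixed cutoff equal to $1$ over
all the boxes. The imaginary part yields
\[
\int_\Sigma\chi\lambda\,\frac{1-\Psi_u^2}{1+\Psi_u^2}\,dm\le C.
\]
Since $\kappa_1<1$ and $\lambda\ge-C$, we obtain
\begin{equation}\label{E:mass}
\int_\Sigma\chi|\lambda|\,dm\le C .
\end{equation}

Now let $U$ be smooth, plurisubharmonic and compactly supported on
$\{\rho\le0\}$, with $|U_w|\le C$. Taking $f=ZU$ in \eqref{E:stokes} gives
$\int\levi U\,d\nu=-\int U_w\bar Z\alpha\,d\nu$. As $\levi U\ge0$, the real
part bounds $\int_\Sigma|\levi U|\,dm$ by
$C\int_{\Sigma\cap\operatorname{supp}U}|\lambda|\,dm$. Taking $f=\alpha U_w^2$
gives
\[
\int_\Sigma U_w\bar ZU_z\,d\nu
=\int_\Sigma\left(U_w\levi U+\tfrac12U_w^2\bar Z\alpha\right)d\nu .
\]
Stokes' theorem for $U_w\,dU_z\wedge dz\wedge dw$ now shows that
\begin{equation}\label{E:abp}
\int_{\{\rho<0\}}\left(U_{z\bar z}U_{w\bar w}-|U_{z\bar w}|^2\right)
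\le C\int_{\Sigma\cap\operatorname{supp}U}|\lambda|\,dm .
\end{equation}

\medskip\noindent\emph{A test function in each box.}
Fix $p$ and drop it from $A_p,r_p,\eta_p$. We first check that for a small
constant $c$ the box
\[
\cB'=\{|z-z_p|\le cr,\ |\ell_p-i\eta|\le c\eta\}
\]
lies in $\{\rho<0\}$. We have
\[
-\rho_q\ge\Im\ell_q+\kappa_0|\Re\ell_q|+(K+1)|z-z_q|^2 .
\]
By \eqref{E:mono}, the right side is at least $\eta+c_0D(q,p)$ at $p+i\eta$,
with $c_0>0$ fixed. By \eqref{E:id} and \eqref{E:slope}, it varies on $\cB'$ by
at most $Cc(\eta+D(q,p))$. So $\rho_q\le-\eta/2$ on $\cB'$ for every $q$, and
$\rho<0$ there for small $\eps'$.

Put $K_2=3K_1+3$ and
\[
\zeta_1=\frac{\ell_p}\eta+iK_2,\qquad \zeta_2=\frac{\ell_{p^*}}\eta+iK_2,
\qquad \phi=|\zeta_1^2\zeta_2|^{-2}+|\zeta_1\zeta_2^2|^{-2}.
\]
If $\Lambda\ge2R^2$, then $|z-z_p|^2$ and $|z-z_{p^*}|^2$ are at most $3\eta$
on $\cB_p(R)$. Since $\rho_q\le\rho$, it follows that
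$\Im\zeta_j+|\Re\zeta_j|\ge2$, and so $|\zeta_j|\ge1$, on
$\cB_p(R)\cap\{\rho\le0\}$. On $\cB'$ we also have $|\zeta_j|\le K_2+4$. Thus
$\phi\ge2c_1$ on $\cB'$, where $c_1>0$ depends only on $K_2$.

Let $\theta$ be smooth and convex, with $\theta=0$ on $(-\infty,c_1]$ and
$\theta'=1$ on $[2c_1,\infty)$. Put $U=\eta\,\theta(\phi)$ on
$\cB_p(R)\cap\{\rho\le0\}$. Where $U\ne0$ both $\zeta_j$ are bounded in terms
of $c_1$, so \eqref{E:id} gives $|z-z_p|\le Cr$ with $C$ independent of $R$.
We fix $R$ so large that the support of $U$ lies in $\cB_p(R/2)$, and extend
$U$ by zero.

Now $U$ is plurisubharmonic and $|U_w|\le C$. The function $\phi$ is strictly
plurisubharmonic in $(\zeta_1,\zeta_2)$, and
$|\dee(\zeta_1,\zeta_2)/\dee(z,w)|\ge A/(2\eta^2)$. So $\cB'$ contributes at
least $c\,\eta^2(A/\eta^2)^2r^2\eta^2=c\,\eta^2$ to the left side of
\eqref{E:abp}. Summing over the disjoint boxes and using \eqref{E:mass}
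proves \eqref{E:pack}.
\end{proof}

We record a consequence of goodness. Put
\[
\varrho(p,y)=|\Re\ell_p(y)|+\Lambda|z-z_p|^2 .
\]
This depends on $y$ only through $\pr y$, and
\begin{equation}\label{E:ball}
|\{\xi\in\C^{n-1}\times\R:\varrho(p,\xi)<s\}|=c_ns^n\Lambda^{1-n}.
\end{equation}
Suppose that \eqref{E:mono} holds with $\omega=1$ and some $\kappa$, not
necessarily less than $1$. If $p$ is $\Lambda$-good and $q\in\cS$, then
\begin{equation}\label{E:good}
|a_q-a_p|^2\le C\Lambda\varrho(p,q),\qquad |\ell_p(q)|\le C\varrho(p,q).
\end{equation}
Indeed, put $E=|a_q-a_p||z_q-z_p|$. By \eqref{E:id},
$|\ell_p(q)+\ell_q(p)|\le E$. Using \eqref{E:mono} in both orders gives
$|\ell_p(q)|+|\ell_q(p)|\le C(\varrho+E)$, and so
$|a_q-a_p|^2\le C\Lambda(\varrho+E)$. Since
$E\le|a_q-a_p|(\varrho/\Lambda)^{1/2}$, both inequalities follow.

\begin{proof}[Proof of Theorem \ref{T:alex}]
We may assume that $\Omega$ is given globally by \eqref{E:graph}. Every
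supported point is, for some integer $K$, the base point of an element with
$|p|,|a_p|\le K$ and $v-\psi\le K|z-z_p|^2$ on $\{\ell_p=0\}$. Fix $K$. The
elements with these properties based on $\bndry\Omega$ form a compact set.
For $y=(z,w)\in\bar\Omega$, evaluation at $y-\ell_p(y)$ gives
\begin{equation}\label{E:supp}
\Im\ell_p(y)\ge\psi(z,u)-\psi\big(z,u-\Re\ell_p(y)\big)-K|z-z_p|^2 .
\end{equation}
In particular \eqref{E:mono} holds with $\omega=1$ and some $\kappa$.

Use the theorems of Rademacher, Lusin and Egorov to split the base points, up
to a null set, into countably many compact pieces on which $\psi$ is
uniformly differentiable with continuous gradient. On a small enough piece
the difference quotients arising in \eqref{E:supp} are within $1/4$ of a
constant $\tau$. Then \eqref{E:mono} also holds on that piece with
$\omega=(1-i\tau)/|1-i\tau|$, $\kappa=1/3$, and $2K$ in place of $K$. By
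Proposition \ref{P:roll} it suffices to treat a compact subset $F$ of one
piece on which \eqref{E:good} holds for some $\Lambda$.

Give $\C^{n-1}\times\C^{n-1}\times\R$ the product
\[
(z,a,u)(z',a',u')=\big(z+z',\,a+a',\,u+u'+\Re(a\cdot z')\big).
\]
This is the Heisenberg group $\mathbb H^{2n-2}$. It splits into the normal
subgroup $\mathbb W=\{a=0\}$ and the horizontal subgroup
$\mathbb V=\{z=0,\,u=0\}$. Identifying an element with $(z_p,a_p,u_p)$, we have
$p^{-1}q=(z_q-z_p,\,a_q-a_p,\,\Re\ell_p(q))$. So the first inequality in
\eqref{E:good} says that $\pr p\mapsto a_p$ is an intrinsic Lipschitz map
from $\pr F\subset\mathbb W$ to $\mathbb V$.

Vittone [Vit, Theorems 1.1 and 1.5] proved that such a map extends to an
intrinsic Lipschitz map on $\mathbb W$, and that the extension is
intrinsically differentiable almost everywhere. In our notation, for almost
every $p$ there is a real-linear $\Theta$ with
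\[
a_q=a_p+\Theta(z_q-z_p)+o\big(\varrho(p,q)^{1/2}\big).
\]
By \eqref{E:id}, the extension makes $\varrho$ a quasi-metric on $\mathbb W$.
Lebesgue measure is doubling for it by \eqref{E:ball}. So almost every point
of $\pr F$ is also a density point with respect to $\varrho$. Fix $p\in F$
with both properties, and let $\omega$ correspond to $\tau=\psi_u(\pr p)$.

Rescale by $(z,w)\mapsto((z-z_p)/t,\ \ell_p/t^2)$. On bounded sets the
projection of the rescaled $F$ has asymptotically full measure as
$t\searrow0$, and its slopes are $\Theta z+o(1)$. By \eqref{E:good} the
rescaled graph functions are uniformly Lipschitz on this projection. Along a
subsequence the rescaled $F$ therefore converges to the graph of a locally
Lipschitz function $\phi$ on $\mathbb W$, and the rescaled domains converge
locally in measure to $\{v>\phi\}$. A limit $y$ of points of the rescaled
domains satisfies $v\ge\phi$. To see this, apply \eqref{E:supp} to elements of
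the rescaled $F$ whose projections tend to $\pr y$.

Give points of the limit graph the slopes $\Theta z$. For two such points,
\eqref{E:supp} and uniform differentiability yield
$\Im(\omega\ell_q(q'))\ge-K|z_q-z_{q'}|^2$. Exchanging $q$ and $q'$ and using
\eqref{E:id}, we get $\Im(\omega\ell_q(q'))=O(|z_q-z_{q'}|^2)$. On the graph,
$\Im(\omega w)$ is thus a function of $z$ alone. It vanishes at $0$ and has
differential $\Im(\omega\,\Theta z\cdot dz)$. Hence
\[
\{v>\phi\}=\left\{\Im(\omega w)>\tfrac12\Im(\omega\,\Theta z\cdot z)\right\},
\]
whatever the subsequence. After rescaling, the change to unitary coordinates
at $p$ converges to a linear change in $z$ together with
$w\mapsto c\,\omega w$, $c>0$. So $p$ is regular.
\end{proof}

\section{Proof of main theorem}\label{S:main}

Call the points of $\wet$ \emph{wet}. We shall use Barrett's computation of
the model cap. For a positive definite hermitian form $L$ on $\C^{n-1}$, the
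set $\{L<v\}$ has volume $(\pi v)^{n-1}/((n-1)!\det L)$ when $v>0$.
Integration over a half-disk gives
\begin{equation}\label{E:cap}
\vol\{(z,\zeta):|\zeta|<1,\ \Im\zeta>L(z)\}=\frac{C_n^{n+1}}{4^{n-1}\det L}.
\end{equation}

\subsection*{The lower bound}
Let $\ff(p)>0$. Write $Q=L+\Re S$ with $L$ hermitian and $S$ holomorphic, and
let $h_p=w-iS(z)$ be the Levi polynomial. Regularity gives
$v\ge Q(z)-o(|z|^2+|w|)$ on $\bar\Omega$. So for a small ball $B$ about $p$,
\begin{equation}\label{E:peak}
\Im h_p+\tfrac12|h_p|\ge c|z|^2\qquad\text{on }\bar\Omega\cap B .
\end{equation}
Thus $h_p\in P_M(\Omega,B)$ for large $M$. By \eqref{E:peak} the caps
$\{|h_p|\le\eta\}$ stay bounded after rescaling with $t^2=\eta$. By
\eqref{E:cap} their volume is $(1+o(1))(C_n\eta/\ff(p))^{n+1}$.

Under either extra hypothesis of the theorem, a standard construction (compare
[HaSi]) makes $h_p$ global. Let $0\le\chi\in C_0^\infty(B)$ equal $1$ near
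$p$. The form $\bar\dee\chi/h_p$ is smooth and $\bar\dee$-closed near
$\bar\Omega$, so it equals $\bar\dee g$ for some $g\in C^3(\bar\Omega)$. Here
we either solve on a pseudoconvex neighborhood, or use Kohn's theorem [Koh]
that on a smooth bounded pseudoconvex domain such data have solutions in each
$C^k(\bar\Omega)$. Put
\[
h=\left(\chi/h_p-g-iR\right)^{-1},\qquad R=2+2\sup|g| .
\]
By \eqref{E:peak}, $|\chi/h_p-iR|\ge R/2$. Near $p$ we have
$h=h_p/(1-(g+iR)h_p)$. So $h$ is holomorphic, lies in $C^3(\bar\Omega)$,
vanishes only at $p$, and satisfies $h/h_p\to1$ there. It is admissible for
large $M$, and its caps have the same asymptotic volume.

Given $\eps>0$, exhaust $\bndry\Omega$ up to a null set by disjoint compact
sets $F_j$ with the following property. There is a unit vector $\nu_j$ along
which $F_j$ projects injectively, and whose inner product with the inner
normal exceeds $1-\eps$ on $F_j$. For $p\in F_j$ with $\ff(p)>0$ we have
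$|h_p(p+t\nu_j)|\le t+O(t^2)$. Hence the points
\[
p+t\nu_j,\qquad 0<t<(1-\eps)\,C_n^{-1}\ff(p)\,\delta^{1/(n+1)},
\]
are wet when $M\ge M(p)$ and $\delta$ is small. They lie in the collar of the
theorem, and in $\Omega_{M,\delta}$ whenever $h$ is available. Integrate over
finitely many $F_j$, using Fatou's lemma in $\delta$ and monotone convergence
in $M$. Letting the number of sets grow and $\eps\searrow0$ gives the lower
bound in every version of \eqref{E:main}.

\subsection*{Normalizing the caps}
For the upper bound fix $M$. Constants may now depend on $M$ and $\Omega$, and
$\delta$ is always small.

Let $x$ be wet, with function $h$ and ball $B$. The cap through $x$ contains
the points of $\Omega$ within $c|h(x)|$ of the center of $B$. So
$|h(x)|\le C\delta^{1/(2n)}$, and (4) gives $|dh(x)|\ge1/(2M)$. Since $h$ has
no zeros in $\Omega\cap B$, the point $x$ is within $C\delta^{1/(2n)}$ of
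$\bndry\Omega$.

Work near a boundary point $0$ in coordinates \eqref{E:graph}. Put
$d=v-\psi$, and let $\kappa$ be the Lipschitz constant of $\psi$ in $u$. Fix
$\kappa'>\kappa$, with $\kappa'<1$ in case (A). Let
$\Gamma=\{\gamma\in\C:\Im\gamma\ge\kappa'|\Re\gamma|\}$. Choose $\eps>0$
small, then a small ball $W$ about $0$, and then a much smaller concentric
ball $W_0$.

\begin{Lem}\label{L:norm}
For each wet $x\in W_0$ there is a holomorphic $h$ on $\Omega\cap W$ with the
following properties, where $\eta=|h(x)|\le C\delta^{1/(2n)}$.
\begin{enumerate}
\item[(a)] $h_w(x)=1$. The form $dh$ is bounded by $C$ and $C$-Lipschitz, and
\[
|h(y')-h(y)-dh(y)(y'-y)|\le C|y'-y|^2 .
\]
If $y'=y+\gamma$, then $|h(y')-h(y)-\gamma|\le\eps|\gamma|$.
\item[(b)] $h$ omits $-\Gamma$, and $d\le C|h|$ on $\Omega\cap2W_0$.
\item[(c)] $\vol\{|h|\le\eta\}<\delta$, and
$\vol\{|h+\gamma|\le\eta\}\le2\delta$ for every $\gamma\in\Gamma$.
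\end{enumerate}
\end{Lem}

\begin{proof}
Start with the function that makes $x$ wet. For small $t$ the ball of radius
$ct$ about $x+it$ lies in $\Omega\cap B$. Its image contains the disk of
radius $c't$ about $h(x+it)$. Since $h$ has no zeros,
\[
c't\le|h(x+it)|\le|h(x)|+t|h_w(x)|+Ct^2 .
\]
Fixing a small $t$ gives $|h_w(x)|\ge c'/2$. Divide $h$ by $h_w(x)$. Nearby
points of a Lipschitz domain are joined in it by paths of length comparable
to their distance, so (a) follows when $W$ is small.

Let $r_0$ be the radius of $W$, so that $|h|\le Cr_0$ on $\Omega\cap W$. For
$\gamma\in\Gamma$ with $|\gamma|\le2Cr_0$, consider the flow $\dot z=0$,
$\dot w=\gamma/h_w$. It does not decrease $d$. In unit time it maps
$\Omega\cap W$ injectively into $\Omega\cap B$ with Jacobian at least $1/2$,
and it adds $\gamma$ to $h$. This proves (c) and shows that $h\ne-\gamma$.
Larger $\gamma$ need no argument. Finally, (a) gives $h(y-it)\in-\Gamma$
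whenever $C|h(y)|\le t<d(y)$. Hence $d(y)\le C|h(y)|$.
\end{proof}

Define the thickness of the wet layer by
\[
\tau_\delta(\xi)=\sup\{d(x):x\in W_0\text{ wet},\ \pr x=\xi\},
\]
with $\sup\emptyset=0$. It is lower semicontinuous.

\subsection*{The thickness at almost every point}
Let $p$ be the boundary point over $\xi$. We claim that for almost every
$\xi$,
\begin{equation}\label{E:point}
C_n\limsup_{\delta\searrow0}\frac{\tau_\delta(\xi)}{\delta^{1/(n+1)}}
\le\ff(p)\sqrt{1+|\nabla\psi(\xi)|^2}.
\end{equation}
Let $x_j\in W_0$ lie over $\xi$ and be wet for $\delta_j\to0$. If there is no
such sequence, there is nothing to prove. Take $h_j$ from Lemma \ref{L:norm}.
We pass to subsequences freely. The hyperplanes $\ker dh_j(x_j)$ converge, and
(a) and (b) show that $d(y)\le C|y-p|^2$ on the limit hyperplane through $p$.
So $p$ is supported, and by Theorem \ref{T:alex} we may assume it is regular.

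Take unitary coordinates at $p$ as in \S1. Follow them by a shear
$z\mapsto z+cw$ that restores the original fibers $\{z=\text{const}\}$. The
shear changes neither volumes nor $\Omega_Q$. Multiply the $h_j$ by a fixed
constant so that again $\dee_wh_j(x_j)=1$. Put
\[
t_j^2=\frac{d(x_j)}{\sqrt{1+|\nabla\psi(\xi)|^2}},\qquad
H_j(z,w)=t_j^{-2}h_j(t_jz,t_j^2w).
\]
The points $x_j$ rescale to a fixed $x_*=(0,w_*)$ with $\Im w_*=1$. Let
$\zeta_j=H_j(x_*)$. By (c), the claim will follow from
\begin{equation}\label{E:goal}
\liminf\,\vol\{|H_j|\le|\zeta_j|\}\ge\left(C_n/\ff(p)\right)^{n+1}.
\end{equation}

The $H_j$ satisfy the Taylor estimate in (a), and the $dH_j$ are uniformly
Lipschitz. Also $\dee_wH_j\to1$ locally uniformly. Put
$\mu_j=1+|\dee_zH_j(x_*)|$. By Arzel\`a--Ascoli, $(H_j-\zeta_j)/\mu_j$ and its
differential converge. The limit $H$ is defined on $\Omega_Q$ and inherits the
Taylor estimate, so it is holomorphic. If $\mu_j\to\infty$, then $H$ is a
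nonzero linear function of $z$. Otherwise $H$ is a nonzero multiple of $w$
plus an entire function of $z$ with Lipschitz gradient, that is, a polynomial
of degree at most $2$.

Suppose that $\zeta_j/\mu_j\to\infty$ and $\zeta_j/|\zeta_j|\to\omega$. By
Fatou's lemma the left side of \eqref{E:goal} is at least the volume of
$\Omega_Q\cap\{\Re(\bar\omega H)<0\}$. This open set is nonempty because
$H(x_*)=0$. Its nonempty fibers are intersections of at most two half-planes,
so its volume is infinite.

Suppose instead that $\zeta_j/\mu_j\to\zeta\in\C$. By (b), the open map
$H+\zeta$ omits an open sector with vertex $0$, so it has no zeros. This
excludes $\mu_j\to\infty$. Hence $H_j\to w-g(z)$, where $\deg g\le2$ and
$q=Q-\Im g\ge0$. Write $q=q_0+q_2(z-z_0)$, with $q_0=\min q$ and $q_2\ge0$ a
quadratic form. Then $|w_*-g(0)|\ge1+q(0)\ge1+q_0$, so the limit cap contains
\[
\{|\zeta'|<1,\ \Im\zeta'>q_2(z-z_0)\},\qquad \zeta'=w-g(z)-iq_0 .
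\]
If $q_2$ is degenerate, this set has infinite volume. Otherwise the hermitian
part $L(z)=\frac12(q_2(z)+q_2(iz))$ of $Q$ is positive definite. Concavity of
$\log\det$ then gives $\vol\{q_2<v\}\ge\vol\{L<v\}$, and \eqref{E:cap} proves
\eqref{E:goal}.

\subsection*{Uniform integrability in case (A)}
We shall prove, under either (A) or (B), that there is a constant $C_0$ with
\begin{equation}\label{E:tail}
|\{\tau_\delta>C_0s\}|\le CT^{-(n+1)/n},\qquad
s=T\delta^{1/(n+1)},\quad T\ge3 .
\end{equation}
It suffices to estimate $|X|$ for a nonempty compact
$X\subset\{\tau_\delta>C_0s\}$. Over each $\xi\in X$ there is a wet $x$ with
$d(x)>C_0s$. By (b), its function $h$ has $\eta\ge32s$ if $C_0$ is large.

Assume (A), and put $f=h-(1-2s/\eta)h(x)$. Then $|f(x)|=2s$, so for large
$C_0$ the value $f(x-iC_0s/2)$ is interior to $-\Gamma$. By compactness we can
choose finitely many such $f$ so that over each $\xi\in X$ one of them takes a
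value in $-\Gamma$.

Let $p\in\Omega\cap W$ be the highest point over $\xi$ at which this happens,
and let $f_p$ be a function responsible. By (a), such points lie within
$C\operatorname{diam}W_0$ of $0$, so the highest one exists. Give $p$ the slope
$a_p=-\dee_zf_p(p)/\dee_wf_p(p)$, and let $\cS$ be the set of these elements.

Let $p,q\in\cS$. By the choice of $q$, the value $f_p(q)$ is not interior to
the convex cone $-\Gamma$. Since $f_p(p)\in-\Gamma$, neither is
\begin{equation}\label{E:tay}
f_p(q)-f_p(p)=(1+O(\eps))\,\ell_p(q)+O(|z_q-z_p|^2).
\end{equation}
As $\kappa'<1$ and $\eps$ is small, Proposition \ref{P:roll} applies with
$\omega=1$. So the elements which are not $\Lambda$-good account for at most
$C/\Lambda$ of $|X|$.

Choose a maximal family of good $p$ for which the sets
$\{\xi:\varrho(p,\xi)<cs\}$ are disjoint, where $c$ is a small constant. By
\eqref{E:ball} it has at most $C\Lambda^{n-1}s^{-n}$ members. If $q$ is good,
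its set meets that of some member $p$. Evaluating \eqref{E:id} at a common
point and using \eqref{E:good} gives
\[
\varrho(p,q)\le6cs+C\big(cs\,\varrho(p,q)\big)^{1/2}.
\]
So $\varrho(p,q)\le Ccs$. For small $c$, \eqref{E:good} and \eqref{E:tay} give
$|f_p(q)-f_p(p)|\le s$.

The vertical segment of length $s/2$ above $q$ therefore lies in
$\{|f_p-f_p(p)|\le2s\}$. This set has volume at most $2\delta$, by (c) with
$\gamma=-f_p(p)$. So each member $p$ accounts for at most $4\delta/s$ of
$|X|$. Altogether
\[
|X|\le C\Lambda^{-1}+C\Lambda^{n-1}T^{-(n+1)} .
\]
Taking $\Lambda=T^{(n+1)/n}$ proves \eqref{E:tail}.

\subsection*{Uniform integrability in case (B)}
Here we replace Proposition \ref{P:roll} by a dimension count. It is a variant
of the familiar argument that combines $L^2$ estimates with truncation of
Taylor series.

\begin{Lem}\label{L:trace}
Let $V'\Subset V$ be concentric balls. Let $\varphi$ be continuous and
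plurisubharmonic near $\bar V$, with $0\le\varphi\le C_1$. For $s\ge0$ and
$k\ge1$ put
\[
D=V\cap\{\varphi<s+2/k\},\qquad D'=V'\cap\{\varphi<s+1/k\}.
\]
Let $\mathcal K(x)$ be the supremum of $|f(x)|^2e^{-k|x|^2}$ over holomorphic
$f$ on $D$ with $\|f\|^2=\int_D|f|^2e^{-k|y|^2}\le1$. Then
$\int_{D'}\mathcal K\le Ck^n$, where $C$ depends only on $V,V',C_1$.
\end{Lem}

\begin{proof}
The integral is the squared Hilbert--Schmidt norm of the restriction operator
from the weighted Bergman space of $D$ to $L^2(D',e^{-k|y|^2})$.

Let $g$ be smooth, plurisubharmonic and within $0.1$ of $k(\varphi-s)$ on $V$.
Fix a cutoff $\chi$ equal to $1$ on $(-\infty,1.5]$ and to $0$ on
$[1.8,\infty)$. Fix a smooth convex $\theta$ with bounded derivative, such
that $\theta=0$ on $(-\infty,1.1]$ and $\theta,\theta''\ge1$ on $[1.5,1.8]$.
For an integer $N\ge1$, the weight $\Phi=N\theta(g)+k|y|^2$ satisfies
$i\dee\bar\dee\Phi\ge\theta''(g)\,i\dee g\wedge\bar\dee g$. By H\"ormander's
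estimate [Hor], the minimal solution of $\bar\dee f_1=f\,\bar\dee\chi(g)$ on
$V$ satisfies
\[
\int_V|f_1|^2e^{-\Phi}
\le\int_V|f\,\bar\dee\chi(g)|^2_{i\dee\bar\dee\Phi}\,e^{-\Phi}
\le Ce^{-N}\|f\|^2 .
\]
The holomorphic function $\chi(g)f-f_1$ depends linearly on $f$. Its norm in
$L^2(V)$ is at most $e^{CNk}\|f\|$. So its Taylor polynomial of degree
$\lceil C'Nk\rceil$ approximates it within $e^{-N}\|f\|$ on $V'$.

On $D'$ we have $\chi(g)=1$ and $\theta(g)=0$. The restriction operator is
therefore within $Ce^{-N/2}$ of an operator of rank at most $C(Nk)^n$. It has
norm at most $1$, so the squares of its singular values sum to at most
$Ck^n\sum_NN^ne^{-N}$.
\end{proof}

Assume (B). Replacing $\rho$ by $C\max(\rho,0)$, we have $\rho=0$ on
$\bar\Omega$ and $\rho\ge\max(0,-d)$. Put $\rho_s(y)=\rho(y-is)$ and
\[
k=(n+1)s^{-1}\log T .
\]
Let $t=C\delta^{1/(2n)}$ bound all the radii $\eta$. Since
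$k\le C\delta^{-1/(n+1)}$, we have $kt^2\to0$ as $\delta\searrow0$, uniformly
in $T$.

Given $x$ and $h$ over $\xi\in X$, move $x$ a distance $32s$ in its fiber, in
the direction $-h(x)$. For large $C_0$, on the closed fiber disk of radius $s$
about the new point we have
\begin{equation}\label{E:disk}
d>s,\qquad |h|<\eta-13s .
\end{equation}
By compactness, finitely many $h$ provide such a disk for every $\xi\in X$,
with the same $z$-coordinate as $\xi$ and with $u$ within $Cs$ of that of
$\xi$.

For each of these functions put
\[
\tilde h(y)=h(y+it)-it\,h_w(y+it).
\]
This is holomorphic on $\frac34W\cap\{d>-t\}$, and $|\tilde h-h|\le Ct^2\le1/k$
on $\Omega$. Choose $c$ so that $-\Gamma$ contains the disk of radius $4c$
about $-i/2$. On $\{d>-c\eta\}$ we have
$|\tilde h(y)-h(y+ic\eta)|\le3c\eta$, and hence $|\tilde h/\eta+i/2|\ge c$.

The function $b(\zeta)=(2-i\zeta)/(2\zeta+i)$ has its pole at $-i/2$. It
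satisfies $|b|\le1$ outside the unit disk, and
$\log|b|\ge(1-|\zeta|)/6$ inside. In particular
$\eta\log|b(\tilde h/\eta)|\le C\eta$ on $\{d>-c\eta\}$. For a large constant
$C_2\ge2$, the function
\[
\max\big(\eta\log|b(\tilde h/\eta)|,\ C_2\rho_s\big)
\]
therefore equals $C_2\rho_s$ where $-c\eta<d<-c\eta/2$. Extended by
$C_2\rho_s$, it is continuous and plurisubharmonic on $\frac34W$. Let $\varphi$
be the maximum of these finitely many functions. It is bounded independently
of all choices. Apply Lemma \ref{L:trace} with $V=\frac12W$ and $V'=\frac14W$.
Since $2/k\le s$, we have $D\subset\Omega$. Put
\[
Y=D'\cap\{d>s,\ \varphi>s\}.
\]

On the disks \eqref{E:disk} we have $\varphi\ge2s$. Along a vertical line
rising from such a disk, $\varphi$ is $C$-Lipschitz, and by (b) it vanishes at
height $Ct$. The line thus meets $Y$ in length at least $c/k$. Every
$\xi\in X$ is within $Cs$ of a $u$-interval of length $2s$ consisting of such
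lines. A covering argument in $u$, for each fixed $z$, gives
\begin{equation}\label{E:XY}
|X|\le Ck\vol(Y).
\end{equation}

Now let $x\in Y$. Choose $h$ with
$\varphi(x)=\eta\log|b(\tilde h(x)/\eta)|$, and put
\[
\beta=\frac{b(\tilde h/\eta)}{b(\tilde h(x)/\eta)},\qquad
N=\lceil k\eta\rceil,\qquad
F=\beta^N\left(\frac{\beta^N-1}{k(\tilde h-\tilde h(x))}\right)^2 .
\]
Then $F$ is holomorphic on $D$. Since $|b'/b|\ge1/3$ in the unit disk,
$|F(x)|\ge1/9$. On $D$ we have $\eta\log|\beta|\le2/k$, so $|\beta|^N\le e^4$.
Also $|\beta-1|\le C|\tilde h-\tilde h(x)|/\eta$. Therefore
\[
|F|\le C|\beta|^N\big(1+k|h-h(x)|\big)^{-2}.
\]
Where $|h|>\eta$ we have $\eta\log|b(\tilde h/\eta)|\le Ct^2\le s/2$, and so
$|\beta|^{2N}\le e^{-ks}=T^{-n-1}$. Use (c) on $\{|h|\le\eta\}$. On the rest of
$D$, integrate first in $w$ using (a), and then in $z$. This gives
\[
\int_D|F|^2e^{-k|y-x|^2}\le C\delta+CT^{-n-1}k^{-n-1}\le C\delta .
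\]
Testing with $F(y)e^{k\,y\cdot\bar x}$ shows that
$\mathcal K(x)\ge c/\delta$. By Lemma \ref{L:trace},
$\vol(Y)\le C\delta k^n$. Now \eqref{E:XY} gives
$|X|\le C(T^{-1}\log T)^{n+1}$, which implies \eqref{E:tail}.

\subsection*{Conclusion}
By \eqref{E:tail} the functions $\tau_\delta/\delta^{1/(n+1)}$ are uniformly
integrable. Integrating \eqref{E:point} and using a partition of unity, we
obtain
\begin{equation}\label{E:upper}
C_n\limsup_{\delta\searrow0}\,\delta^{-1/(n+1)}\int_{\wet}\chi
\le\int_{\bndry\Omega}\chi\,\sigma_{\bndry\Omega}
\end{equation}
for every $M$ and every continuous $\chi\ge0$. If $\wet$ is intersected with
the collar, the normalized thickness is bounded by $CM$, so neither (A) nor
(B) is needed. Taking $\chi=1$ gives all the upper bounds, since
$\Omega_{M,\delta}\subset\wet$. \qed

\section{The role of the bound $M$}\label{S:M}

\begin{proof}[Proof of Theorem \ref{T:M}]
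Let $\Omega$ be strictly pseudoconvex with $C^2$ boundary. Then
\eqref{E:peak} holds with $c$ and the radius of $B$ independent of $p$. The
forms $\bar\dee\chi/h_p$ are then uniformly smooth on one pseudoconvex
neighborhood of $\bar\Omega$. H\"ormander's theorem and interior regularity
bound $g$ in $C^3(\bar\Omega)$ uniformly in $p$. So one $M_0$ serves for all
$p$ in the lower bound. The upper bound is \eqref{E:upper}.

For the examples take
\[
\Omega=\{(z,w)\in\C^2: v>|w|^2+\phi(z)+|z|^{m+2}\}
\]
with one of the following choices, where $\eps>0$ is small:
\begin{align*}
m&=8,& \phi&=|z|^8+\tfrac{15}7|z|^2\Re z^6;\\
m&=2,& \phi&=|z|^2+2\cos(\eps\log|z|)\Re z^2 .
\end{align*}
The first $\phi$ is the subharmonic polynomial of Kohn and Nirenberg [KoNi].
The second is $C^{1,1}$, with $\phi_{z\bar z}=1+O(\eps)$. Where
$\phi+|z|^{m+2}=1/4$, the derivative of this function with respect to
$\log|z|$ is at least $m/4-O(\eps)$. So $\Omega$ is a bounded domain of the
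stated type. Its Fefferman measure is finite and gives positive mass to every
neighborhood of $0$. By \eqref{E:upper} it suffices to show that, for fixed
$M$, some neighborhood of $0$ has no wet points when $\delta$ is small.

If not, there are $x_j\to0$ wet for $\delta_j\to0$. The functions of Lemma
\ref{L:norm} have a limit $h$ with $dh$ Lipschitz, $h(0)=0$ and $h_w(0)=1$. It
omits the interior of $-\Gamma$. In both examples $\phi(tz)=t^m\phi(z)$ for
some $0<t<1$. By Montel's theorem, a subsequence of
$t^{-mj}h(t^jz,t^{mj}w)$ converges on $\{v>\phi\}$. The limit is $w-g(z)$ with
$g$ entire and $g(0)=0$. It omits the interior of $-\Gamma$ and hence $0$.
Thus $\Im g\le\phi\le C|z|^m$. The Borel--Carath\'eodory inequality, on large
and on small disks, gives $g=cz^m$.

In the first example, average $\Im(cz^8)\le\phi$ over the roots of $z^6=-1$.
This gives $0\le-8/7$. In the second, restrict $\Im(cz^2)\le\phi$ to circles
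on which the cosine equals $1$ or $-1$. This gives both $|ic+2|\le1$ and
$|ic-2|\le1$. Each conclusion is impossible.
\end{proof}

\section{Comments}\label{S:com}

\begin{enumerate}

\item Suppose that $|dh|\ge1/M$ is required only at the zeros of $h$, and let
$\Omega$ be the unit ball. We show that
$\vol(\Omega_{M,\delta})/\delta^{1/(n+1)}\to\infty$ for large fixed $M$.

Let $N\subset\C$ be a thin convex neighborhood of $[0,1]$, of area $\theta$.
Runge's theorem gives a function $R(\zeta)$, a polynomial in $1/(\zeta+1)$
without constant term, with $|R|<1$ on $\{\Re\zeta\ge0\}\setminus N$ and
$\Re R(1)<-9$. Put
\[
h_\eps=(1+w)(1-w+\eps)^4\exp R\big((1-w)/\eps\big).
\]
On $\bar\Omega$ this vanishes only at $w=-1$. It tends to $(1+w)(1-w)^4$ in
$C^3(\bar\Omega)$ as $\eps\searrow0$. So for small $\eps$ it and its unitary
rotations are admissible, with $M$ independent of $\theta$.

Now $|h_\eps(0,1-\eps)|\le32e^{-9}\eps^4$. The cap through $(0,1-\eps)$
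therefore lies in $\{1-w\in\eps N\}\cup\{|1+w|\le\eps^4\}$, and has volume at
most $C\theta\eps^{n+1}$ for small $\eps$. Hence for small $\delta$ the set
$\Omega_{M,\delta}$ contains a shell of thickness
$(\delta/C\theta)^{1/(n+1)}$, where $\theta$ is arbitrary.

The argument in [Bar] examines caps near the zeros of $h$. Our condition (4)
excludes degenerate near-zeros elsewhere, and with it Barrett's theorem (for
$n\ge2$) is contained in Theorem \ref{T:M}.

\medskip

\item We have not decided whether \eqref{E:main} holds for every Lipschitz
domain without intersecting with the collar. Hypotheses (A) and (B) enter only
through \eqref{E:tail}, and any integrable bound in $T$ would do. The
restriction in (A) comes from the factor $1-\Psi_u^2$ in the proof of
\eqref{E:mass}.

\medskip

\item As in [ScWe], our measure discards curvature that is not visible
pointwise. We do not claim that almost every point of a rough pseudoconvex
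boundary is supported. Nor do we identify $\sigma_{\bndry\Omega}$ with a
measure built from a distributional Levi form.

\end{enumerate}

\end{document}
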